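\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\begin{center}
{\Large\bf A Protected Weak Mixing Angle\\ from Unification at the TeV Scale}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Theories that unify the weak and hypercharge interactions in $SU(3)_W$ give $\sin^2\theta=1/4$ at a few TeV. They admit quarks only at the price of free gauge kinetic terms, which shift this value and must be assumed small. We show that no gauge or discrete symmetry commuting with color can remove these terms, either in 4D or on a 5D interval. We then construct a theory without them. The gauge group is $SU(3)^4$ in 5D. The $S_4$ symmetry permuting the four factors is reduced to $Z_4$ on one brane, which carries the three generations, and to $Z_3$ on the other, which leaves the QCD coupling free. To all orders in perturbation theory, no allowed gauge kinetic term alters $\sin^2\theta=1/4$. Neither strong coupling nor a large volume is required, and hypercharge is quantized. The one-loop correction is finite and yields a sum rule for the masses of the new particles, in which the cutoff and the compactification scale do not appear. A degenerate spectrum lies at $3.9$~TeV, and we give an example with every new gauge boson at or above $5.7$~TeV. A 4D variant retains $SU(3)_W$ as a gauge factor and also has no tree-level correction.
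\end{abstract}

\section{Introduction}

The standard model describes the weak and hypercharge forces with two unrelated couplings, and any unified theory must account for their ratio. The usual grand unified theories give $\sin^2\theta=3/8$, which can be reconciled with the data only by running over many decades of energy. Weinberg's earlier embedding of $SU(2)_L\times U(1)_Y$ in $SU(3)_W$ gives $\sin^2\theta=1/4$ \cite{Weinberg}, and this value is reached almost at once. In the standard model at one loop,
\begin{equation}
 \Delta(\mu)\equiv\frac{1}{\alpha_Y(\mu)}-\frac{3}{\alpha_2(\mu)}
 =\frac{49}{6\pi}\ln\frac{M_0}{\mu},\qquad M_0\simeq3.7~{\rm TeV},
 \label{eq:M0}
\end{equation}
where $\alpha_Y=g'^2/4\pi$, and we have used $\alpha_{\rm em}^{-1}(m_Z)=127.93$ and $\sin^2\theta(m_Z)=0.23122$. The difficulty is that no multiplet of $SU(3)_W$ contains the quark hypercharges.

Two ways around this difficulty were found in 2002. Dimopoulos and Kaplan placed the quarks in a separate $SU(2)\times U(1)$ sector that mixes with $SU(3)_W$ \cite{DK}. Hall and Nomura placed them on an orbifold fixed point where only $SU(2)_L\times U(1)_Y$ acts \cite{HN}; see also Refs.~\cite{LiLiao,DKW}. In both cases the quark sector has two gauge kinetic terms of its own, so that $\Delta$ is a free parameter already at tree level. Hall and Nomura control these terms by assuming that the theory is strongly coupled at its cutoff $M_s$. Their non-supersymmetric result can then be written
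\begin{equation}
 1/R\simeq\pi M_0\,(\pi RM_s)^{-18/49}.
 \label{eq:HN}
\end{equation}
The last factor comes from the logarithmic divergence of the brane terms. With the assumed $\pi RM_s\simeq16\pi^3$ it lowers the scale tenfold, to $1-2$~TeV. Later models based on $G_2$ \cite{Carone} and $SU(4)_W$ \cite{Balazs} have the same free terms.

Other approaches involve the QCD coupling in the prediction. In petite unification part of hypercharge lies in $SU(4)_C$, and the tree-level angle depends on $\alpha_3$ \cite{Petite,CHP}. Frampton's $SU(3)^{12}$ quiver fixes $\alpha_3/\alpha_2$ to a ratio of numbers of nodes \cite{Frampton}.\footnote{The value $1/4$ in Ref.~\cite{Frampton} follows from the normalization $3\alpha_Y=\alpha_H$. With the standard hypercharges of the trinified families of that model, $\alpha_W=\alpha_H$ gives $3/8$.} The chirality of the known fermions strongly restricts all such constructions \cite{Fonseca}. Simple groups with the right chirality and new values of the angle have been found recently \cite{ANR}, but $1/4$ does not occur in their $SU(8m+4)$ series.

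In this paper we obtain $\sin^2\theta=1/4$ with chiral quarks, with $\alpha_3$ free, and with no tree-level correction from any gauge coupling. We first show that this is impossible as long as color is a spectator, so the free terms of Refs.~\cite{DK,HN} could not have been avoided by a better choice of electroweak group. The way out is to permute color with the electroweak factors, but only on the brane where the quarks live. A different permutation symmetry on a second brane separates $\alpha_3$ from $\alpha_2$. Each symmetry forbids a correction to the weak mixing angle, so a correction can arise only from effects that connect the two branes. These effects are finite, and we compute them at one loop. Equation~(\ref{eq:HN}) is then replaced by a sum rule, Eq.~(\ref{eq:sumrule}), that does not contain the cutoff.

Several ingredients are borrowed. Position-dependent symmetry is the tool of Refs.~\cite{HN0,HN}, and protection by two symmetries that must both be broken is familiar from little Higgs theories \cite{ACG}. Our fermions form the $Z_4$ ring of quartification \cite{JV,BMW}, which has also been studied on an orbifold \cite{DM}. The leptonic color embedding of Ref.~\cite{BMW} gives $\sin^2\theta=1/3$; ours is closer to trinification \cite{Trin}. The new results are the obstruction, the mechanism that evades it, and the resulting prediction.

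\section{The Basic Mechanism}
\label{sec:basic}

We begin by asking which symmetries could forbid the unwanted terms. A gauge kinetic term is an invariant quadratic form $\kappa$ on the Lie algebra of the gauge group that acts where the term is located. It adds $\kappa(Y)$ to $1/g'^2$ and $\kappa(T_3)$ to $1/g^2$. We call the weak mixing angle \emph{protected} if every form allowed by the local symmetries obeys
\begin{equation}
 \kappa(Y)=3\,\kappa(T_3).
 \label{eq:prot}
\end{equation}
An indefinite invariant form is a difference of two positive ones, so Eq.~(\ref{eq:prot}) then holds for indefinite forms too.

Consider a theory in 4D, or in 5D on an interval. Suppose that its internal symmetry, or that of each boundary $p$, is $SU(3)_C\times W_p$. Here $W_p\supset SU(2)_L\times U(1)_Y$ is any compact group, and it may include discrete symmetries such as permutations of gauge factors. \emph{If the chiral fermions are $N_g\neq0$ standard generations, the weak mixing angle is not protected.}

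To prove this, take the color generator $t={\rm diag}(2,-1,-1)$. For any set $V$ of left-handed Weyl fields, define
\begin{equation}
 \kappa_V(X)=\tfrac16\,\Tr_V\big(t^3X^2\big),
\end{equation}
where $X$ is an electroweak generator. If $V$ is a representation of $SU(3)_C\times W_p$, then $\kappa_V$ is an invariant form, because $t$ commutes with $W_p$. The trace has odd degree, so it changes sign when $V$ is conjugated and receives nothing from vector-like fermions. The standard generations give
\begin{equation}
 \kappa_{\rm SM}(T_3)=\frac{N_g}{2},\qquad
 \kappa_{\rm SM}(Y)=N_g\Big(\frac1{18}-\frac49-\frac19\Big)=-\frac{N_g}{2}.
 \label{eq:SMform}
\end{equation}
In 4D, the form built from all the fermions is therefore invariant and violates Eq.~(\ref{eq:prot}).

In 5D, the boundary condition at $p$ splits the bulk Dirac fermions into $B_p^+$, whose left-handed parts survive there, and $B_p^-$, whose right-handed parts survive. In the massless theory the left-handed zero modes span $B_0^+\cap B_\pi^+$ and the right-handed ones span $B_0^-\cap B_\pi^-$. In each standard model representation, the difference of their numbers is that of $\frac12\sum_p(B_p^+-B_p^-)$. This index is unchanged by masses, warping, Wilson lines or scalar expectation values. Let $F_p$ denote the fermions confined to the boundary, and let $V_p=B_p^+\oplus\overline{B_p^-}$. Then
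\begin{equation}
 \kappa_{\rm SM}=\sum_p\Big(\kappa_{F_p}+\tfrac12\kappa_{V_p}\Big).
\end{equation}
Both $F_p$ and $V_p$ are representations of $SU(3)_C\times W_p$. Protection would force every term on the right to obey Eq.~(\ref{eq:prot}), in contradiction with Eq.~(\ref{eq:SMform}). This completes the proof.

The argument fails if some symmetry does not commute with color. We therefore take the gauge group
\begin{equation}
 G=SU(3)_C\times SU(3)_L\times SU(3)_M\times SU(3)_R
\end{equation}
on the interval $0\le y\le\pi R$. All the $A_\mu$ are even and all the $A_5$ are odd at both ends, so the boundary conditions do not break $G$. They reduce only the symmetry that permutes its factors:
\begin{center}
\begin{tabular}{lll}
\hline
location & symmetry & action\\
\hline
bulk & $S_4$ & all permutations of $C,L,M,R$\\
$y=\pi R$ & $Z_4$ & $C\to L\to M\to R\to C$\\
$y=0$ & $Z_3$ & $L\to M\to R\to L$\\
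\hline
\end{tabular}
\end{center}
The electroweak generators act on the three triplets as
\begin{equation}
\begin{gathered}
 T_3={\rm diag}\big(-\tfrac12,\tfrac12,0\big)_L,\\
 Y={\rm diag}\big(-\tfrac16,-\tfrac16,\tfrac13\big)_L
 +{\rm diag}\big(-\tfrac23,\tfrac13,\tfrac13\big)_M
 +{\rm diag}\big(-\tfrac23,\tfrac13,\tfrac13\big)_R .
\end{gathered}
\label{eq:Y}
\end{equation}
We show in section~\ref{sec:calc} that these are the generators left unbroken by the Higgs fields.

Each generation lives at $y=\pi R$ and consists of one $Z_4$ orbit of left-handed fields $\psi_{ij}({\bf3}_i,\bar{\bf3}_j)$:
\begin{equation}
\begin{aligned}
 \psi_{CL}&=q+D, &\qquad \psi_{LM}&=l+e^c+L'+L'^c+2N,\\
 \psi_{RC}&=u^c+d^c+D^c, & \psi_{MR}&=2(E+E^c)+5N .
\end{aligned}
\end{equation}
Here $D$ is a singlet quark of charge $-1/3$, $L'$ is a lepton doublet, $E$ is a singlet lepton of charge $-1$, and $N$ is neutral. Every factor of $G$ has as many triplets as antitriplets, so there are no gauge anomalies. The chiral fermions are exactly those of the standard model. Since $G$ is semi-simple, there is no freedom to rescale the quark hypercharges relative to those of the leptons and the Higgs.

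Can the branes now change the weak mixing angle? The most general gauge kinetic terms are
\begin{multline}
 S=-\frac14\int d^4x\,dy\,\bigg[\Big(\frac1{g_5^2}+\frac{\delta(y-\pi R)}{\tilde g_\pi^2}\Big)\big(F_C^2+F_L^2+F_M^2+F_R^2\big)\\
 +\delta(y)\Big(\frac{F_C^2}{\tilde g_C^2}+\frac{F_L^2+F_M^2+F_R^2}{\tilde g_W^2}\Big)\bigg].
\end{multline}
The zero modes therefore have
\begin{equation}
 \frac1{g_C^2}=\frac{\pi R}{g_5^2}+\frac1{\tilde g_\pi^2}+\frac1{\tilde g_C^2},\qquad
 \frac1{g_L^2}=\frac1{g_M^2}=\frac1{g_R^2}=\frac{\pi R}{g_5^2}+\frac1{\tilde g_\pi^2}+\frac1{\tilde g_W^2}.
\end{equation}
Equation~(\ref{eq:Y}) gives $g=g_L$ and
\begin{equation}
 \frac1{g'^2}=\frac1{3g_L^2}+\frac4{3g_M^2}+\frac4{3g_R^2}=\frac3{g^2}.
 \label{eq:tree}
\end{equation}
Thus $\sin^2\theta=1/4$ for all values of $R$, $g_5$ and the three brane couplings. The observed $\alpha_3>\alpha_2$ is fitted by a positive term $1/\tilde g_W^2$, which may be as large as required.\footnote{A ring of $k$ factors, with the additional nodes treated like $M$, gives $\sin^2\theta=3/[4(k-1)]$. Trinification is $k=3$, and only $k=4$ gives $1/4$.}

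This conclusion is stable under renormalization. At large Euclidean momentum $p$, the part of a propagator that connects the two ends falls as $e^{-\pi R|p|}$. Once subdivergences are removed, the divergence of any diagram is thus that of the infinite bulk or of a half-space with one brane, and its counterterm respects $S_4$, $Z_4$ or $Z_3$. Under each of these groups, $L$, $M$ and $R$ belong to a single orbit. Every counterterm quadratic in the field strengths, with any number of derivatives, therefore has equal coefficients for these three factors. No counterterm for $\Delta$ exists at any order. For the same reason, bulk states of mass $M_s$ contribute to $\Delta$ only at order $e^{-\pi RM_s}$, which is negligible even for $RM_s$ of a few.

Neither brane symmetry would do alone. An exact $Z_4$ would require $\alpha_3=\alpha_2$. An exact $Z_3$ commutes with color, and so forbids chiral quarks by the argument above. The fifth dimension allows us to use each symmetry only where it is needed.

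\section{Calculable Framework}
\label{sec:calc}

To turn Eq.~(\ref{eq:tree}) into a prediction we must specify the Higgs sector. We introduce three copies, $a=A,B,H$, of twelve bulk scalars $\Phi^a_{ij}({\bf3}_i,\bar{\bf3}_j)$ with $i\ne j$. Their bulk masses are at most of order $1/R$. Under $Z_4$ the pairs $ij$ fall into three orbits: the sides $\{CL,LM,MR,RC\}$, the reversed sides, and the diagonals $\{RL,CM,LR,MC\}$. At $y=0$ we impose Dirichlet conditions on all the scalars except the $Z_3$ orbit
\begin{equation}
 (\Phi_1,\Phi_2,\Phi_3)\equiv(\Phi_{LM},\Phi_{MR},\Phi_{RL}).
\end{equation}
We tune the brane masses so that these three have modes at a scale $v\ll1/R$. All colored scalars then have masses of order $1/R$.

The Yukawa couplings at $y=\pi R$ are
\begin{equation}
 \tfrac12h_a\,\epsilon\epsilon\,\psi_{LM}\psi_{LM}\Phi^a_{LM}
 +y_a\Tr\big(\psi_{RC}\psi_{CL}\Phi^{a\dagger}_{RL}\big)+(Z_4\ \mbox{images})+{\rm h.c.},
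 \label{eq:yuk}
\end{equation}
where $h_a$ and $y_a$ are matrices in generation space. We impose the $U(1)$ symmetries that rotate the twelve $\Phi_{ij}$ separately in the bulk. At $y=\pi R$ we keep those of the reversed sides, and the four that rotate the $\psi_{ij}$ separately, with scalar charges fixed by Eq.~(\ref{eq:yuk}). These symmetries are broken only by the potential for $\Phi_{1,2,3}$ at $y=0$. Baryon number is $(N_{CL}-N_{RC})/3$, where $N_{ij}$ is the charge that counts $\psi_{ij}$. It acts trivially on $\Phi_{1,2,3}$, so it is conserved in perturbation theory.

The required vacuum is
\begin{equation}
 \langle A_2\rangle=w\,{\bf1},\qquad
 \langle B_1\rangle=v\,e_3e_2^\dagger,\qquad
 \langle B_3\rangle=v\,e_3e_3^\dagger,
 \label{eq:vev}
\end{equation}
where $A_i=\Phi_i^A$, $B_i=\Phi_i^B$, and $e_k$ are unit vectors. The first expectation value identifies $SU(3)_M$ with $SU(3)_R$. The other two require $e_2$ and $e_3$ of this group to rotate by the same phase as $e_3$ of $SU(3)_L$. What remains is precisely Eq.~(\ref{eq:Y}), together with the rest of $SU(2)_L$ and color.

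A $Z_3$ symmetric potential with this minimum is $V_0+V_1$, where
\begin{align}
 V_0=\sum_i\Big\{&\lambda\Tr(A_i^\dagger A_i-w^2)^2+\lambda(\Tr B_i^\dagger B_i-v^2)^2\nonumber\\
 &+\lambda\big[(\Tr B_i^\dagger B_i)^2-\Tr(B_i^\dagger B_i)^2\big]
 +\eta\,\Tr A_i^\dagger A_i\,\Tr B_i^\dagger B_i+m_H^2\Tr H_i^\dagger H_i\Big\},\\
 V_1=\sum_i\Big\{&\epsilon\,\Tr\big(B_i^\dagger B_iA_{i+1}A_{i+1}^\dagger-A_i^\dagger A_iB_{i+1}B_{i+1}^\dagger\big)\nonumber\\
 &-\epsilon'\,\Tr\big(B_i^\dagger B_iB_{i+1}B_{i+1}^\dagger\big)-m'(\det A_i+{\rm h.c.})\Big\}.
\end{align}
All parameters are positive, and we take $3\eta w^2>2\lambda v^2$ and $\eta v^2>2\lambda w^2$. Then $V_0$ has the manifold of local minima
\[
 B_1=v\,ab^\dagger,\qquad A_2=wU,\qquad B_3=v\,cd^\dagger,
\]
with unit vectors $a,b,c,d$, unitary $U$, and all other fields zero. Its Hessian is positive transverse to this manifold.

We treat $V_1$ as a perturbation, with $\epsilon'$ and $m'$ of order $\epsilon^2$. The $\epsilon$ term shifts $A_2^\dagger A_2$ by $-(\epsilon v^2/2\lambda)(U^\dagger bb^\dagger U-cc^\dagger)$. Up to a constant, the potential induced on the manifold at order $\epsilon^2$ is
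\begin{equation}
 \frac{\epsilon^2v^4}{2\lambda}\,|b^\dagger Uc|^2-\epsilon'v^4|d^\dagger a|^2-2m'w^3\,{\rm Re}\det U .
\end{equation}
Its minimum has $b\perp Uc$, $d\parallel a$ and $\det U=1$, which is the gauge orbit of Eq.~(\ref{eq:vev}). This minimum is non-degenerate apart from gauge directions. It therefore survives, with the same unbroken group, under any sufficiently small change of the potential.

All the extra charged fermions become massive in this vacuum, with $m_D=y_Bv$, $m_{L'}=h_Bv$ and $m_E=h_Aw$. One further tuning leaves a light Higgs doublet. We assume that it has generic components $\xi^a_u$, $\xi^a_d$ and $\xi^a_e$ along the three copies of the up, down and leptonic doublets. The standard Yukawa matrices are then $\sum_ay_a\xi_u^a$, $\sum_ay_a\xi_d^a$ and $\sum_ah_a\xi_e^a$, and can be chosen independently of the three heavy mass matrices.

The heavy charged vector bosons are a weak doublet $X$ with $Y=1/2$, and four singlets $W'$ with $Y=1$. The latter are the $12$ and $13$ entries of $SU(3)_M$ and $SU(3)_R$. They form two pairs, each with mass matrix
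\[
 g^2\begin{pmatrix}w^2+v^2/2&-w^2\\-w^2&w^2\end{pmatrix}.
\]
Hence
\begin{equation}
 m_X^2=g^2v^2,\qquad
 m_\pm^2=g^2\Big(w^2+\frac{v^2}4\pm\sqrt{w^4+\frac{v^4}{16}}\Big).
\end{equation}
The combination that enters the weak mixing angle is
\begin{equation}
 M_V\equiv\Big(\frac{\prod_{k=1}^4m_{W'_k}}{m_X}\Big)^{1/3}=g\Big(\frac{w^2v}{2}\Big)^{1/3}.
\end{equation}

We now compute the one-loop correction, starting with the KK modes. A multiplet $r$ contributes to $\Delta$ in proportion to
\[
 \tau(r)=\Tr_r\big(Y^2-3T_3^2\big).
\]
The triplets of $C,L,M,R$ have $\tau=0,-\frac43,\frac23,\frac23$. For the bifundamentals, with $\tau_{ij}=\tau_{ji}$, this gives
\begin{equation}
 \tau_{CL}=-4,\quad\tau_{LM}=-2,\quad\tau_{MR}=4,\quad\tau_{RC}=2,\quad\tau_{RL}=-2,\quad\tau_{CM}=2 .
 \label{eq:tau}
\end{equation}
These sum to zero on every orbit of $Z_4$ and on every orbit of $Z_3$. The three electroweak gauge towers have identical spectra, so they cancel in $\Delta$. So do the fermions, which form $Z_4$ orbits, and the light scalars, which form $Z_3$ orbits. In particular, the value $\Delta_G$ of $\Delta$ in the 4D $SU(3)^4$ theory does not run at one loop.

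The massive scalar towers feel both branes. Let $f(y)$ solve the bulk equation at four-momentum $p$, with the boundary condition at $y=0$. The masses $m_n^2$ are the zeros of
\begin{equation}
 {\cal D}(p^2)=f'(\pi R)+(\tilde m-zp^2)f(\pi R),
\end{equation}
where $\tilde m$ and $z$ are the mass and kinetic terms at $y=\pi R$. This function is entire of order $1/2$, and so is determined up to a constant by its zeros. With a Pauli--Villars mass $\Lambda$, the tower contributes to $\Delta$
\begin{equation}
 -\frac{\tau}{12\pi}\sum_n\ln\frac{m_n^2}{m_n^2+\Lambda^2}
 =-\frac{\tau}{12\pi}\ln\frac{{\cal D}(0)}{{\cal D}(-\Lambda^2)} .
\end{equation}
Up to exponentially small terms,
\begin{equation}
 {\cal D}(-\Lambda^2)=\frac12\Big(f(0)+\frac{f'(0)}{k}\Big)\;e^{\pi Rk}\;\big(k+\tilde m+z\Lambda^2\big),
\end{equation}
where $k^2$ is $\Lambda^2$ plus the squared bulk mass. The first factor is constant on $Z_3$ orbits, the second is universal, and the third is constant on $Z_4$ orbits. By Eq.~(\ref{eq:tau}), all dependence on $\Lambda$ cancels.

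It remains to sum ${\cal D}(0)$ over the towers. The four reversed sides share one spectrum and cancel. Since $\Phi_{1,2}$ and $\Phi_3$ are all light, the sides and the diagonals have the same $\tilde m$, up to terms of order $v^2R$. The Dirichlet sides $CL,RC$, with total $\tau=-2$, then cancel against the Dirichlet diagonals $LR,CM,MC$, with total $\tau=2$. For a tower with a light mode of mass $m$, the Wronskian identity gives ${\cal D}(0)\simeq m^2Z/f(\pi R)$, where $Z$ is the norm of the mode including its brane kinetic terms. The factor $m^2$ belongs to the 4D theory. The towers $LM,MR$ have total $\tau=2$ and the tower $RL$ has $\tau=-2$, so
\begin{equation}
 \Delta_G=-\frac1{6\pi}\ln{\cal Z},\qquad{\cal Z}=\frac{Z_{\rm side}}{Z_{\rm diagonal}} .
 \label{eq:DG}
\end{equation}
With several copies, ${\cal D}$ and $Z$ are replaced by determinants. The ratio ${\cal Z}$ is a property of the scalar KK spectrum. It is unity without scalar brane kinetic terms, and $1+O(1/\pi RM_s)$ when these are of order $1/M_s$.

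Finally we cross the scale $v$. The standard $\overline{\rm MS}$ matching formula \cite{Match} gives
\begin{multline}
 \Delta(\mu)=\Delta_G-\frac1{12\pi}\bigg[\sum_V\tau_V\Big(1-21\ln\frac{m_V}\mu\Big)\\
 +8\sum_F\tau_F\ln\frac{m_F}\mu+2\sum_S\tau_S\ln\frac{m_S}\mu\bigg].
 \label{eq:match}
\end{multline}
The sums run over massive vectors (with their conjugates), Dirac fermions and physical complex scalars. The entries are
\begin{center}
\begin{tabular}{lccccccc}
\hline
 & $X$ & $W'$ & $D$ & $L'$ & $E$ & scalar doublets & charged scalar singlets\\
\hline
number & 1 & 4 & 3 & 3 & 6 & 16 & 14\\
$\tau$ & $-2$ & $2$ & $1/3$ & $-1$ & $1$ & $-1$ & $1$\\
\hline
\end{tabular}
\end{center}
Of the 18 scalar doublets, one is eaten and one is the Higgs. Of the 18 charged singlets, four are eaten. As a check, the coefficient of $\ln\mu$ in the bracket is $126-32+4=98$, which reproduces the running in Eq.~(\ref{eq:M0}).

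Setting $\mu=M_V$ and combining Eqs.~(\ref{eq:M0}), (\ref{eq:DG}) and (\ref{eq:match}), we obtain
\begin{equation}
 M_V=e^{3/49}M_0\,
 \Big(\frac{m_E}{M_V}\Big)^{24/49}
 \Big(\frac{m_D}{M_V}\Big)^{4/49}
 \Big(\frac{M_V}{m_{L'}}\Big)^{12/49}
 ({\cal S}{\cal Z})^{1/49}.
 \label{eq:sumrule}
\end{equation}
Here $e^{3/49}M_0\simeq3.9$~TeV, and the fermion masses are geometric means. The quantity ${\cal S}$ is the product of $m_S/M_V$ over the charged singlets, divided by the same product over the heavy doublets. A factor of ten in ${\cal S}{\cal Z}$ moves the right-hand side by only $5\%$. In contrast with Eq.~(\ref{eq:HN}), the cutoff is absent, and we have assumed nothing about the size of the brane gauge couplings.

The corrections to Eq.~(\ref{eq:sumrule}) are powers of $vR$ and $v/M_s$, and finite effects of higher loops. A logarithm of $R$ first appears at two loops. In $d\alpha_i^{-1}/d\ln\mu$, each neighbor $j$ on the fermion ring contributes $-12\alpha_j/8\pi^2$. Color is a neighbor of $L$ and $R$ but not of $M$, so Eq.~(\ref{eq:tree}) gives
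\begin{equation}
 \frac{d\Delta_G}{d\ln\mu}\bigg|_{\rm gauge}=\frac2{\pi^2}(\alpha_3-\alpha_2)\simeq0.01 .
\end{equation}
This shifts the scale by about $0.3\%$ for each $e$-fold between $v$ and $1/R$. Yukawa couplings enter at the same loop order. The compactification scale can therefore lie far above a TeV, while the new gauge bosons remain at the scale set by $M_0$.

As an example, take $v^2=6w^2$, $m_E=m_D=1.5M_V$, $m_{L'}=M_V/5$ and ${\cal S}{\cal Z}=1$. Equation~(\ref{eq:sumrule}) gives $M_V\simeq7.3$~TeV. With $g\simeq0.63$ this means $w\simeq11$~TeV and $v\simeq27$~TeV, and the largest of the heavy Yukawa couplings is $h_A\simeq1.0$. The $W'$ bosons lie at $5.7$ and $14$~TeV, $X$ lies at $17$~TeV, and the lightest $Z'$ lies at $7.7$~TeV.\footnote{In units of $g^2$, the two complex neutral vectors have squared masses $v^2/2$ and $v^2/2+2w^2$. The four real ones are the roots of $x^2-(2w^2+2v^2/3)x+w^2v^2$ and $x^2-(2w^2+2v^2)x+3w^2v^2$.} For comparison, the dilepton limit on a sequential $Z'$ is $5.1$~TeV \cite{ATLAS}. The lightest new charged particles are the vector-like lepton doublets, at $1.5$~TeV. Equation~(\ref{eq:sumrule}) shows the general trend: heavier gauge bosons require lighter doublet leptons or heavier singlet fermions. Unlike the $SU(3)_W$ theories, this one has no doubly charged gauge boson.

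\section{Alternative Model}
\label{sec:alt}

In this section we show that the same idea works in 4D, with Weinberg's $SU(3)_W$ taking the place of the brane at $y=0$. The gauge group is $SU(3)_W\times G$. The $Z_4$ symmetry is now exact, and it leaves $SU(3)_W$ untouched. There are just two gauge couplings, $g_W$ and $g_G$. The fermions are those of section~\ref{sec:basic} and are $SU(3)_W$ singlets. The scalars come in complete $Z_4$ orbits, one of which contains a field $\Sigma(\bar{\bf3}_W,{\bf3}_L,\bar{\bf3}_M)$.

Besides Eq.~(\ref{eq:vev}), we suppose that $\Sigma$ has the expectation values
\begin{equation}
 \langle\Sigma_{1;12}\rangle=\langle\Sigma_{2;22}\rangle=u,\qquad\langle\Sigma_{3;31}\rangle=u',
\end{equation}
where the first index belongs to $SU(3)_W$. By Eq.~(\ref{eq:Y}), the $LM$ entries $12$ and $22$ form a doublet with $Y=-1/2$, and the entry $31$ is a singlet with $Y=1$. These are the charges of Weinberg's triplet. The unbroken electroweak group is the diagonal combination of Eq.~(\ref{eq:Y}) and $SU(2)\times U(1)\subset SU(3)_W$, and
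\begin{equation}
 \frac1{g_C^2}=\frac1{g_G^2},\qquad
 \frac1{g^2}=\frac1{g_W^2}+\frac1{g_G^2},\qquad
 \frac1{g'^2}=\frac3{g_W^2}+\frac3{g_G^2}.
\end{equation}
Again $\sin^2\theta=1/4$ for all couplings, and $\alpha_3>\alpha_2$ is now automatic. Dimopoulos and Kaplan noted that their correction vanishes on the line $\tilde g=\sqrt3\,\tilde g'$ in the plane of their two extra couplings \cite{DK}. Here a symmetry holds the theory on that line.

This theory is renormalizable, and Eq.~(\ref{eq:match}) applies with $\Delta_G=0$. The price is a larger sum over scalars, since the colored $Z_4$ partners are no longer removed by a boundary condition. We have not constructed a potential for this variant.

\section{Conclusions}

The relation $\sin^2\theta=1/4$ points to new gauge interactions at a few TeV. In theories based on $SU(3)_W$ it has relied on an assumption about the gauge couplings of the quark sector. We have shown that the chirality of the quarks makes these free couplings unavoidable, in 4D or on a 5D interval, whenever the relevant symmetries commute with color. They disappear in a 5D $SU(3)^4$ theory whose two branes preserve different permutation symmetries. There the weak mixing angle has no counterterm at any order, hypercharge is quantized, and $\alpha_3$ remains free. The scale of the new gauge bosons follows from the cutoff-independent sum rule of Eq.~(\ref{eq:sumrule}).

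The theory has more fields than that of Hall and Nomura, and its prediction relates several masses rather than fixing $1/R$. Its scalar masses are tuned, and we have shown only that the required vacuum is a local minimum. We have not studied neutrino masses, cosmology, or the full collider and flavor constraints. None of these questions bears on the absence of a counterterm, which follows from the symmetries alone. If the new particles are found, their masses will test the unification of the weak and hypercharge forces with no assumption about the gauge couplings at the cutoff.

\begin{thebibliography}{99}
\bibitem{Weinberg} S.~Weinberg, Phys.\ Rev.\ D {\bf 5}, 1962 (1972).
\bibitem{DK} S.~Dimopoulos and D.~E.~Kaplan, Phys.\ Lett.\ B {\bf 531}, 127 (2002) [hep-ph/0201148].
\bibitem{HN} L.~J.~Hall and Y.~Nomura, hep-ph/0202107.
\bibitem{LiLiao} T.~Li and W.~Liao, hep-ph/0202090.
\bibitem{DKW} S.~Dimopoulos, D.~E.~Kaplan and N.~Weiner, hep-ph/0202136.
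\bibitem{Carone} C.~D.~Carone and A.~Rastogi, arXiv:0712.1011.
\bibitem{Balazs} C.~Balazs, T.~Li, F.~Wang and J.~M.~Yang, arXiv:0905.2346.
\bibitem{Petite} P.~Q.~Hung, A.~J.~Buras and J.~D.~Bjorken, Phys.\ Rev.\ D {\bf 25}, 805 (1982).
\bibitem{CHP} Z.~Chacko, L.~J.~Hall and M.~Perelstein, hep-ph/0210149.
\bibitem{Frampton} P.~H.~Frampton, hep-ph/0208044.
\bibitem{Fonseca} R.~M.~Fonseca, Nucl.\ Phys.\ B {\bf 897}, 757 (2015) [arXiv:1504.03695].
\bibitem{ANR} P.~Agrawal, M.~Nee and M.~Reig, arXiv:2611.24671.
\bibitem{HN0} L.~J.~Hall and Y.~Nomura, hep-ph/0103125.
\bibitem{ACG} N.~Arkani-Hamed, A.~G.~Cohen and H.~Georgi, Phys.\ Lett.\ B {\bf 513}, 232 (2001) [hep-ph/0105239].
\bibitem{JV} G.~C.~Joshi and R.~R.~Volkas, Phys.\ Rev.\ D {\bf 45}, 1711 (1992).
\bibitem{BMW} K.~S.~Babu, E.~Ma and S.~Willenbrock, hep-ph/0307380.
\bibitem{DM} A.~Demaria and K.~L.~McDonald, hep-ph/0610346.
\bibitem{Trin} A.~de R\'ujula, H.~Georgi and S.~L.~Glashow, in {\it Fifth Workshop on Grand Unification} (World Scientific, 1984), p.~88.
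\bibitem{Match} S.~Weinberg, Phys.\ Lett.\ B {\bf 91}, 51 (1980); L.~J.~Hall, Nucl.\ Phys.\ B {\bf 178}, 75 (1981).
\bibitem{ATLAS} ATLAS Collaboration, Phys.\ Lett.\ B {\bf 796}, 68 (2019) [arXiv:1903.06248].
\end{thebibliography}

\end{document}
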